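\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\jmp}[1]{[\![#1]\!]}
\newcommand{\p}{\partial}
\newcommand{\calP}{\mathcal P}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\calN}{\mathcal N}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}

\title[HDG for fully nonlinear KdV type equations]{Stable and optimally convergent hybridizable discontinuous Galerkin methods for fully nonlinear Korteweg-de Vries type equations of any odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct and analyze hybridizable discontinuous Galerkin (HDG) methods for the equation $u_t=G(x,t,u,\p_xu,\dots,\p_x^mu)$ of odd order $m\ge3$ with nonvanishing dispersion. No energy structure is assumed. With periodic boundary conditions, the linearized scheme is stable on all sufficiently fine quasi-uniform meshes whenever the eigenvalues of the linearized equation lie in a fixed left half-plane. With Dirichlet-type conditions it is always stable. For all third-order equations, for fifth-order Korteweg-de Vries (KdV) equations with a general flux $F(u,u_x,u_{xx})$, and for time-independent linearizations of any order, the scheme is stable if and only if the linearized equation is well posed. Under the same spectral condition, we prove for the nonlinear equation that the approximations to a smooth solution, its $m$ spatial derivatives and its time derivative converge with order $k+1$ for every polynomial degree $k\ge1$.
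\end{abstract}

\maketitle

\section{Introduction}

Equations of Korteweg-de Vries (KdV) type describe long waves in fluids, plasmas and lattices. When the expansions behind them are carried beyond leading order, derivatives of the solution enter the nonlinear terms. A standard example is
\begin{equation}\label{eq:kdv5}
u_t+\alpha u_{xxx}+\beta u_{xxxxx}+F(u,u_x,u_{xx})_x=f,\qquad \beta\ne0 .
\end{equation}
In other models the order is higher, or the dispersion itself is nonlinear. We treat these cases together and consider
\begin{equation}\label{eq:prob}
u_t=G[u]:=G(x,t,u,\p u,\dots,\p^mu),\qquad u(\cdot,0)=u_0,
\end{equation}
for $x\in\Omega:=(0,2\pi)$ and $t\in(0,T]$. Here $\p=\p_x$, the order $m=2r+1\ge3$ is odd, and the boundary conditions are periodic or of Dirichlet type.

The main obstacle to a convergence theory is already visible in \eqref{eq:kdv5}. A periodic solution $w$ of its linearization satisfies
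\begin{equation}\label{eq:naive}
\frac12\frac{d}{dt}\int_\Omega w^2=\int_\Omega\Big(F_{u_x}-\frac12\p F_{u_{xx}}\Big)w_x^2-\frac12\int_\Omega(\p F_u)\,w^2 .
\end{equation}
The coefficient of $w_x^2$ changes sign even for the integrable Lax, Sawada-Kotera and Kaup-Kupershmidt equations, so errors undergo backward diffusion on part of the domain. Such equations can still be well posed, because short waves circle the domain so fast that they feel only an average of the diffusion. This was made precise by Ambrose and Wright \cite{AW} for third-order equations and by Tsugawa \cite{Tsugawa} for semilinear fifth-order equations. The shortest waves of a numerical scheme do not obey the exact dispersion relation, so the argument does not apply to them.

Discontinuous Galerkin (DG) methods for dispersive equations go back to the local DG method of Yan and Shu \cite{YanShu}. It was extended in \cite{LSY,XuShu04} to equations with derivative nonlinearities, and an ultra-weak method was introduced in \cite{ChengShu}. The stability proofs in these papers reproduce an energy inequality of the equation. Optimal error estimates were obtained for linear equations with constant coefficients in \cite{XuShu12,TXS}, and for third-order equations with nonlinear convection in \cite{ZMZW}.

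Hybridizable DG (HDG) methods couple the elements only through traces, so that in one dimension the size of the global system does not depend on the polynomial degree. They were analyzed for third-order KdV equations by Dong \cite{Dong}, and recently for the Ostrovsky equation in \cite{DR}. Our starting point is the paper of Chen, Dong and Jiang \cite{CDJ}, which poses \eqref{eq:kdv5}. It proves $L^2$-stability when $F=F(u)$, and optimal convergence of the solution and its derivatives for the periodic problem with $F=0$ and $\alpha=0$. Convergence for nonlinear fluxes and for Dirichlet conditions is observed there numerically. We know of no convergence theorem for a DG method that covers \eqref{eq:kdv5} with a general flux.

In this paper we prove such a theorem for the whole class \eqref{eq:prob}. We show that HDG methods with a suitably scaled stabilization \emph{inherit the well-posedness of the equation}. In the periodic case, all we require of the linearized equation is that the real parts of its eigenvalues be bounded above. For \eqref{eq:kdv5} this means $\int_\Omega F_{u_x}\,dx\le0$, and the condition is also necessary for stability. In the Dirichlet case it holds automatically. We deduce convergence with order $k+1$, for every degree $k\ge1$, of the semi-discrete scheme and of its discretization by the midpoint rule.

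The proof adapts a principle of Kreiss \cite{Kreiss} for difference schemes: a symmetrizer of the equation also serves for the scheme if the numerical dissipation dominates the truncation error. To apply it on a nonuniform mesh we write the method in terms of a spline, related to the dispersive reconstruction of \cite{KM}. The HDG dissipation controls only the jumps of derivatives of order less than $m$, which is not enough when $k\ge m$. We recover the other jumps from the dynamics by adding cross terms to the energy, as in the theory of hypocoercivity \cite{Villani}. That technique has been used for DG discretizations of kinetic equations \cite{DGH}; here it is applied to the dissipation of the scheme itself. The passage from linear stability to nonlinear convergence follows the strategy of Strang \cite{Strang}.

Section \ref{sec:scheme} defines the methods and proves their stability. Section \ref{sec:error} contains the error estimates, and Section \ref{sec:appl} applies them to specific equations. The analysis of the continuous problem and the comparison with the traces of \cite{CDJ} are given in two appendices.

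\section{The HDG scheme and its stability}\label{sec:scheme}

We first define the scheme, and then compare its stability with the well-posedness of the equation.

\subsection{The HDG scheme}

\subsubsection{Notation}
Write $Jw=(w,\p w,\dots,\p^mw)$. Throughout, $u\in C^\infty(\overline\Omega\times[0,T])$ is a real solution of \eqref{eq:prob}, and $G(x,t,z_0,\dots,z_m)$ is real and smooth near the set of points $(x,t,Ju(x,t))$. The linearized operator is
\[
L=L(t)=\sum_{j=0}^ma_j(x,t)\p^j,\qquad a_j=\frac{\p G}{\p z_j}(x,t,Ju).
\]
We assume that $a_m$ never vanishes. After a reflection in $x$ if necessary,
\[
0<a_-\le a_m\le a_+ .
\]

In the periodic case $G$, $u$ and all Sobolev spaces are periodic, and we set $X=H^m(\Omega)$. In the Dirichlet case we prescribe $\p^ju$ at both ends for $j<r$, together with $\p^ru$ at $x=2\pi$ if $r$ is even and at $x=0$ if $r$ is odd. Then $X$ is the subspace of $H^m(\Omega)$ on which these $m$ values vanish. For $m=5$ these are the conditions used in \cite{CDJ}. In both cases, with $(\cdot,\cdot)$ the inner product of $L^2(\Omega)$,
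\begin{equation}\label{eq:sign}
(\p^mw,w)=\frac{(-1)^r}{2}\big[(\p^rw)^2\big]_0^{2\pi}\le0\qquad\text{for }w\in X .
\end{equation}

The mesh consists of intervals $I_i=(x_{i-1},x_i)$, $1\le i\le N$, of lengths $h_i$. We put $h=\max h_i$ and assume $h_i\ge\gamma h$ for a fixed $\gamma>0$. Let $P_k$ denote the polynomials of degree at most $k$, with $P_{-1}=\{0\}$, and set
\begin{gather*}
W_h=\{v\in L^2(\Omega): v|_{I_i}\in P_k\ \ \forall i\},\\
S_h=\{U\in H^m(\Omega): U|_{I_i}\in P_{k+m}\ \ \forall i\},\qquad S_h^0=S_h\cap X .
\end{gather*}
We denote the elementwise $L^2$-projection onto $P_j$ by $\Pi_j$, and write $\Pi=\Pi_k$. The norms of $L^2$, $H^s$ and elementwise $H^s$ are $\|\cdot\|$, $\|\cdot\|_s$ and $\|\cdot\|_{s,h}$. Jumps are $\jmp v(x_i)=v(x_i^-)-v(x_i^+)$.

The positive constants $c$, $C$ and those implied by $\lesssim$ may depend on $G$, $u$, $T$, $k$, $\gamma$ and the stabilization, but not otherwise on the mesh. We always assume $h\le h_0$, where $h_0\le1$ is a small constant of the same kind. We use freely the standard approximation and inverse inequalities, and the interpolation inequality
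\begin{equation}\label{eq:interp}
\|w\|_{s-1}\le\epsilon\|\p^sw\|+C_\epsilon\|w\|,\qquad \epsilon>0,\ s\ge1 .
\end{equation}

\subsubsection{Spatial discretization}
The scheme computes $u_h\in W_h$ together with a reconstruction $U\in S_h$. The nodal values $\widehat u^{(j)}=\p^jU(x_i)$, $j<m$, are the numerical traces. The stabilization is expressed by a relation $u_h=\calP U$, where $\calP$ is a projection of $P_{k+m}(I_i)$ onto $P_k(I_i)$ on each element.

\emph{Degrees $k\ge m-1$.} Fix any $m$-dimensional subspace $\calZ\subset P_{k+m}(0,1)$ such that
\begin{equation}\label{eq:Z}
Z\perp P_{k-m}\quad\text{and}\quad\int_0^1Z\,\p^mZ\,dx>0\qquad\text{for all }Z\in\calZ\setminus\{0\}.
\end{equation}
These conditions imply $\calZ\cap P_k=\{0\}$, so that $P_{k+m}=P_k\oplus\calZ$. We let $\calP$ be the projection onto $P_k$ along $\calZ$, carried to $I_i$ by the increasing affine map.

\emph{Degrees $1\le k<m-1$.} Here we use the stronger stabilization
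\begin{equation}\label{eq:Plow}
\calP U=\Pi U-h^{k+1}\p^mU ,
\end{equation}
which is in the spirit of Wahlbin's dissipative Galerkin method \cite{Wahlbin}.

The method is to find $U(t)\in S_h$, satisfying the boundary conditions of $u$, such that $u_h=\calP U$ obeys
\begin{equation}\label{eq:scheme}
(u_{ht},\varphi)_{I_i}=(G[U],\varphi)_{I_i}\qquad\text{for all }\varphi\in P_k(I_i),\ 1\le i\le N .
\end{equation}
The initial value is $U(0)=I_hu_0$. Here $I_hw\in S_h$ solves the stationary problem
\[
\p^mI_hw=\Pi\p^mw,\qquad I_hw-w\in X,
\]
and has the same mean as $w$ in the periodic case.

The method has the hybrid structure of \cite{CDJ}. The global unknowns are $\widehat u^{(0)},\dots,\widehat u^{(r)}$. On each element they supply $m$ Dirichlet data, which leaves $k+1$ coefficients of $U$ for the $k+1$ equations \eqref{eq:scheme}. The transmission conditions are $\jmp{\p^jU}=0$ for $r\le j<m$. For an equation in conservation form, such as \eqref{eq:kdv5}, the flux evaluated at $U$ is continuous, and so the scheme is locally conservative.

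\begin{remark}
Spaces satisfying \eqref{eq:Z} are easy to find. For any $\tau>0$ we may take all
\[
Z=(I-\Pi_k)U+\tau(I-\Pi_{k-m})\p^mU,\qquad U\in P_{k+m}(0,1).
\]
Indeed, $Z=0$ for $U\in P_k$, while otherwise $\int Z\p^mZ=\int Z\p^mU=\tau\|(I-\Pi_{k-m})\p^mU\|^2>0$. For $m=5$ and $k\ge4$, the numerical traces of \cite{CDJ} with $\tau_{su}=h_i^{-4}$ and $\tau_{rq}=-h_i^{-2}$ give another example; see Appendix \ref{app:B}.
\end{remark}

The next lemma shows that \eqref{eq:scheme} is a consistent system of ordinary differential equations.

\begin{lemma}[Properties of the projection]\label{lem:proj}
The map $\calP:S_h^0\to W_h$ is bijective, and $\|U\|\lesssim\|\calP U\|$ on $S_h^0$. For smooth $w$,
\begin{equation}\label{eq:approx}
\|w-I_hw\|_{W^{m,\infty}}+\|w-\calP I_hw\|\lesssim h^{k+1}\|w\|_{W^{k+m+1,\infty}} .
\end{equation}
\end{lemma}

\begin{proof}
In the Dirichlet case $\p^m:X\to L^2$ is bijective, by Hermite interpolation. In the periodic case it is bijective between the subspaces of mean zero. Hence $\dim S_h^0=\dim W_h$, the function $I_hw$ is well defined, and $\|w-I_hw\|_{W^{m,\infty}}\lesssim\|(I-\Pi)\p^mw\|_{L^\infty}$. The second bound in \eqref{eq:approx} follows from \eqref{eq:Plow} if $k<m-1$. If $k\ge m-1$, it follows from $\calP I_hw-\Pi w=\calP(I_hw-\Pi w)$, since $\calP$ is then bounded in $L^2$.

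Let $U\in S_h^0$, $v=\calP U$ and $Z=U-v$. If $k\ge m-1$, then $\p^mv\in P_{k-m}$ on each element, and \eqref{eq:Z} gives by scaling
\begin{equation}\label{eq:diss}
(\p^mU,Z)_{I_i}=(\p^mZ,Z)_{I_i}\ge ch^{-m}\|Z\|_{L^2(I_i)}^2 .
\end{equation}
By \eqref{eq:sign}, $ch^{-m}\|Z\|^2\le-(\p^mU,v)\lesssim h^{-m}(\|Z\|+\|v\|)\|v\|$. Thus $\|Z\|\lesssim\|v\|$.

If $k<m-1$, then \eqref{eq:sign} gives $\|v\|^2\ge\|\Pi U\|^2+h^{2k+2}\|\p^mU\|^2$, while $\|U-\Pi U\|\lesssim h^{k+1}(\|U\|+\|\p^mU\|)$. In both cases $\|U\|\lesssim\|v\|$, and bijectivity follows.
\end{proof}

\subsubsection{Time discretization}
Let $t_n=n\Delta t$ be a uniform partition of $[0,T]$, and let $s_n=t_n+\Delta t/2$. Starting from $U^0=I_hu_0$, the midpoint rule seeks $U^n\in S_h$, satisfying the boundary conditions of $u(t_n)$, such that $u_h^n=\calP U^n$ obeys
\begin{equation}\label{eq:mid}
\frac{u_h^{n+1}-u_h^n}{\Delta t}=\Pi\,G(\cdot,s_n,JU^{n+1/2}),\qquad U^{n+1/2}=\frac{U^n+U^{n+1}}2 .
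\end{equation}

\subsection{Stability of the semi-discrete scheme}
We compare three properties: a spectral condition of Petrovskii type, the stability of the linearized scheme, and the well-posedness of the linearized equation.
\begin{itemize}
\item[(P)] The real parts of the eigenvalues of $L(t)$, with domain $X$, are bounded above uniformly in $t\in[0,T]$.
\item[(S)] On every mesh with $h\le h_0$, every solution $U(t)\in S_h^0$ of $(\calP U)_t=\Pi LU+f_h$, with $f_h(t)\in W_h$, satisfies
\[
\|\calP U(t)\|\le C\Big(\|\calP U(s)\|+\int_s^t\|f_h\|\Big),\qquad 0\le s\le t\le T .
\]
\item[(W)] Every smooth $w$ with $w(t)\in X$ satisfies
\[
\|w(t)\|\le C\Big(\|w(s)\|+\int_s^t\|w_t-Lw\|\Big),\qquad 0\le s\le t\le T .
\]
\end{itemize}

\begin{theorem}\label{thm:stab}
Let $k\ge1$. In the Dirichlet case, {\rm(P)}, {\rm(S)} and {\rm(W)} always hold. In the periodic case, the following statements are true.
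\begin{enumerate}
\item[(i)] {\rm(P)} implies {\rm(S)}, and {\rm(S)} implies {\rm(W)}. Conversely, {\rm(W)} implies that {\rm(P)} holds on every compact subinterval of a dense open subset of $[0,T]$.
\item[(ii)] If $L$ does not depend on $t$, the three properties are equivalent.
\item[(iii)] If $m=3$, each of them is equivalent to $\int_\Omega a_2/a_3\,dx\ge0$ for all $t$.
\item[(iv)] For equation \eqref{eq:kdv5}, each of them is equivalent to
\begin{equation}\label{eq:mean}
\int_\Omega F_{u_x}(u,u_x,u_{xx})\,dx\le0\qquad\text{for all }t\in[0,T].
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The integrals in (iii) and (iv) are those found for the differential equations in \cite{AW} and \cite{Tsugawa}. The new assertion is that the scheme is stable under the same conditions, with no margin. This matters because most of the classical models satisfy them with equality.
\end{remark}

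The proof rests on two lemmas. The first concerns only the differential equation, and is proved in Appendix \ref{app:A}.

\begin{lemma}[The linearized equation]\label{lem:pde}
{\rm(a)} In the Dirichlet case, and in the periodic case under {\rm(P)}, there are bounded self-adjoint operators $Q(t)$ on $L^2$, Lipschitz in $t$, such that
\begin{equation}\label{eq:Q}
(Qw,w)\ge c\|w\|^2\quad(w\in L^2),\qquad (Lw,Qw)\le C\|w\|^2\quad(w\in X).
\end{equation}
Moreover $Q=q+Q_1$, where $q(x,t)$ is a smooth positive function. In the Dirichlet case $Q_1=0$. In the periodic case $Q_1:H^s\to H^{s+1}$ is bounded uniformly in $t$ for each integer $s$.

{\rm(b)} In the periodic case, {\rm(W)} implies {\rm(P)} on every compact subinterval of a dense open subset of $[0,T]$. In cases {\rm(ii)--(iv)} of Theorem \ref{thm:stab}, it implies {\rm(P)} on $[0,T]$. In cases {\rm(iii)} and {\rm(iv)}, {\rm(P)} is equivalent to the integral condition stated there.
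\end{lemma}

The second lemma transfers the symmetrizer $Q$ to the scheme. It is the main step of the paper.

\begin{lemma}[Discrete energy inequality]\label{lem:energy}
Let $Q$ be as in Lemma \ref{lem:pde}. There are inner products $E(t;\cdot,\cdot)$ on $W_h$ such that
\begin{equation}\label{eq:E1}
c\|v\|^2\le E(t;v,v)\le C\|v\|^2,\qquad |E(t;v,v)-E(s;v,v)|\le C|t-s|\,\|v\|^2,
\end{equation}
and, for all $U\in S_h^0$,
\begin{equation}\label{eq:E2}
E(t;\Pi LU,\calP U)\le-ch^{2k}\|U\|_m^2+C\|\calP U\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$ and put $v=\calP U$ and $Z=U-v$. We start from the identity
\begin{equation}\label{eq:split}
(\Pi LU,Qv)=(LU,QU)-(QLU,Z)-\big((I-\Pi)LU,(I-\Pi)Qv\big).
\end{equation}
Since $U\in X$, \eqref{eq:Q} and Lemma \ref{lem:proj} give $(LU,QU)\le C\|v\|^2$.

\smallskip
\noindent\emph{The case $k<m-1$.} Let $\delta=h^{k+1}$. Then $Z=\delta\p^mU+(I-\Pi)U$, and
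\[
\|(I-\Pi)U\|\lesssim\delta\|U\|_{m-1},\qquad \|QLU-qa_m\p^mU\|\lesssim\|U\|_{m-1}.
\]
Hence $(QLU,Z)\ge c\delta\|\p^mU\|^2-C\delta\|U\|_m\|U\|_{m-1}$. Because $\p^mU\in W_h$, freezing $a_m$ on each element gives $\|(I-\Pi)LU\|\lesssim h\|U\|_m$. Also,
\[
\|(I-\Pi)Qv\|\le\|(I-\Pi)QU\|+\|QZ\|\lesssim\delta\|U\|_m .
\]
By \eqref{eq:split} and \eqref{eq:interp}, we obtain $(\Pi LU,Qv)\le-c\delta\|U\|_m^2+C\|v\|^2$ for small $h$. As $\delta\ge h^{2k}$, we can take $E(t;\varphi,v)=(\varphi,Qv)$.

\smallskip
\noindent\emph{The case $k\ge m-1$.} For piecewise smooth $\varphi$, define the vectors of scaled jumps
\[
Y_j(\varphi)=\big(h^{j+1/2}\jmp{\p^j\varphi}(x_i)\big)_i .
\]
The index runs over the interior nodes, including $x_0\equiv x_N$ in the periodic case. With $|\cdot|$ the Euclidean norm, $|Y_j(\varphi)|\lesssim\|\varphi\|$ for piecewise polynomials of bounded degree. Set
\[
D^2=\|Z\|^2+\sum_{j=0}^k|Y_j(v)|^2,\qquad M=hD+h^{k+1}\|v\|_{k,h},
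\]
and note that $D\lesssim\|v\|$. We will produce the dissipation $h^{-m}D^2$, and every error term will contain a factor $M$.

\smallskip
\emph{Step 1: $M$ is of lower order.} Let $V$ be the piecewise Hermite interpolant of degree $2k+1$ with $\p^jV(x_i)=\p^jv(x_i^-)$ for $j\le k$. In the Dirichlet case we use $\p^jv(x_0^+)$ at $x_0$. Then $V\in H^{k+1}(\Omega)$. On each element the Hermite data of $V-v$ are zero or are jumps of $v$, so $\|V-v\|\lesssim D$. Inverse inequalities give
\begin{equation}\label{eq:V}
\|v-V\|_{j,h}+\|U-V\|_{j,h}\lesssim h^{-j}D,\qquad 0\le j\le k+1 .
\end{equation}
Since $\p^{k+1}v=0$ on each element, it follows that
\begin{equation}\label{eq:V2}
\|V\|\lesssim\|v\|,\qquad h^{k+1}\|V\|_k\lesssim M,\qquad h^{k+1}\|\p^{k+1}V\|\lesssim D .
\end{equation}
Apply \eqref{eq:interp} to $V$ with $s=k+1\ge m$, and use \eqref{eq:V} again. For every $\epsilon>0$ we obtain
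\begin{equation}\label{eq:M}
M\le(\epsilon+Ch)D+C_\epsilon h^{k+1}\|v\|,\qquad \|U\|_m\lesssim h^{-k-1}D+\|v\| .
\end{equation}

\smallskip
\emph{Step 2: the symmetrizer.} Since $\p^{k+m+1}U=0$ on each element,
\[
\|(I-\Pi)LU\|\lesssim h^{k+1}\|U\|_{k+m,h}\lesssim h^{k+1}\|v\|_{k,h}+h^{1-m}\|Z\|\lesssim h^{-m}M .
\]
By \eqref{eq:V} and \eqref{eq:V2},
\[
\|(I-\Pi)Qv\|\lesssim h^{k+1}\|QV\|_{k+1}+\|v-V\|\lesssim D+M .
\]
These estimates bound the last term of \eqref{eq:split}.

For the middle term, let $b$ be the piecewise constant function equal to $(qa_m)(x_i,t)$ on $I_i$, and put $L_1=qL-b\p^m$. On each element, $L_1$ is a differential operator of order $m$. Its coefficients have bounded derivatives, and its leading coefficient is $O(h)$. We have
\begin{align*}
(QLU,Z)={}&(b\p^mU,Z)+(L_1Z,Z)+(Q_1L(U-V),Z)\\
&+(L_1v+Q_1LV,Z).
\end{align*}
The first term is at least $ch^{-m}\|Z\|^2$, because \eqref{eq:diss} holds on each element. For the second and third terms we use
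\[
\|L_1Z\|\lesssim h^{1-m}\|Z\|,\qquad \|Q_1L(U-V)\|\lesssim\|U-V\|_{m-1}\lesssim h^{1-m}D .
\]
For the fourth we use the orthogonality of $Z$ to $P_{k-m}$:
\begin{align*}
|(L_1v+Q_1LV,Z)|&\lesssim h^{k+1-m}\|L_1v+Q_1LV\|_{k+1-m,h}\,\|Z\|\\
&\lesssim h^{k+1-m}\big(\|v\|_{k,h}+\|V\|_k\big)\|Z\| .
\end{align*}
Here we used $\p^{k+1}v=0$ and the gain of one derivative by $Q_1$. The last three terms are therefore $O(h^{-m}M\|Z\|)$, and \eqref{eq:split} gives
\begin{equation}\label{eq:step2}
(\Pi LU,Qv)\le-ch^{-m}\|Z\|^2+Ch^{-m}M(D+M)+C\|v\|^2 .
\end{equation}

\smallskip
\emph{Step 3: the higher jumps.} We claim that, for $0\le j\le k$,
\begin{equation}\label{eq:chain}
Y_j(\Pi LU)=h^{-m}\big(\mathsf a\,Y_{j+m}(v)+O(\|Z\|+M)\big),
\end{equation}
where $\mathsf a$ multiplies the $i$th entry by $a_m(x_i,t)$. To see this, write elementwise
\[
\Pi LU=\Pi LZ-(I-\Pi)Lv+Lv .
\]
The first term contributes $O(\|\Pi LZ\|)=O(h^{-m}\|Z\|)$. By the pointwise approximation properties of $\Pi$, the second contributes $O(h^{k+1}\|Lv\|_{k+1,h})=O(M)$. Finally, Leibniz's rule gives $Y_j(Lv)=h^{-m}\mathsf aY_{j+m}(v)+O(h^{1-m}D)$. This proves \eqref{eq:chain}. The same formula holds trivially for $j>k$, because $Y_j$ then vanishes on $W_h$.

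Group the jumps into blocks $y_n=(Y_{nm},\dots,Y_{nm+m-1})$, and let $\nu=\lfloor k/m\rfloor$. Then $y_{\nu+1}(v)=0$. Since $U$ is $C^{m-1}$, we also have $|y_0(v)|=|y_0(Z)|\lesssim\|Z\|$. With $\theta=2a_+/a_-$ and $\kappa_n=\theta^{n^2}$, define the symmetric form
\[
\Phi(\varphi,v)=-\sum_{n=1}^\nu\kappa_n\big(y_{n-1}(\varphi)\cdot y_n(v)+y_n(\varphi)\cdot y_{n-1}(v)\big)
\]
on $W_h$. It satisfies $|\Phi(\varphi,v)|\lesssim\|\varphi\|\|v\|$. Abbreviating $y_n=y_n(v)$, we get from \eqref{eq:chain}
\[
h^m\Phi(\Pi LU,v)\le\sum_{n=1}^\nu\kappa_n\big(-a_-|y_n|^2+a_+|y_{n-1}||y_{n+1}|\big)+C(\|Z\|+M)\sum_{n=0}^\nu|y_n| .
\]
Because $\kappa_n=\theta^{-1}(\kappa_{n-1}\kappa_{n+1})^{1/2}$,
\[
\kappa_na_+|y_{n-1}||y_{n+1}|\le\frac{a_-}4\big(\kappa_{n-1}|y_{n-1}|^2+\kappa_{n+1}|y_{n+1}|^2\big).
\]
Summing over $n$, and using $|y_0|\lesssim\|Z\|$ and Young's inequality, we find
\begin{equation}\label{eq:step3}
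h^m\Phi(\Pi LU,v)\le-c\sum_{j=0}^k|Y_j(v)|^2+C\big(\|Z\|^2+M^2\big).
\end{equation}
This includes the case $\nu=0$, in which $\Phi=0$.

\smallskip
\emph{Step 4: conclusion.} Let $E(t;\varphi,v)=(\varphi,Q(t)v)+\eta\Phi(\varphi,v)$. For a sufficiently small constant $\eta>0$, \eqref{eq:E1} holds, and \eqref{eq:step2} and \eqref{eq:step3} give
\[
E(t;\Pi LU,v)\le-ch^{-m}D^2+Ch^{-m}M^2+C\|v\|^2 .
\]
We insert the first inequality of \eqref{eq:M}, with $\epsilon$ and $h_0$ small. Since $2k+2\ge m$, the right side is then at most $-ch^{-m}D^2+C\|v\|^2$. The second inequality of \eqref{eq:M} gives $h^{2k}\|U\|_m^2\lesssim h^{-2}D^2+\|v\|^2$, and \eqref{eq:E2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Consider the Dirichlet case, or the periodic case under (P). If $v=\calP U$ satisfies $v_t=\Pi LU+f_h$, then Lemma \ref{lem:energy} gives
\[
\frac d{dt}E(t;v,v)\lesssim\|v\|^2+\|f_h\|\,\|v\|
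\]
for almost every $t$. Gronwall's inequality yields (S).

Next assume (S), and let $w$ be as in (W). We apply (S) to $U=I_hw$. By \eqref{eq:approx}, $\calP U\to w$ and $f_h=\calP I_hw_t-\Pi LI_hw\to w_t-Lw$ in $L^2$, uniformly in $t$, as $h\to0$. This proves (W).

In the Dirichlet case, (P) follows by applying \eqref{eq:Q} to the real and imaginary parts of an eigenfunction. The remaining assertions are those of Lemma \ref{lem:pde}(b).
\end{proof}

\section{A Priori Error Analysis}\label{sec:error}

We now return to the nonlinear equation. Condition (P) is required only along the exact solution.

\begin{theorem}\label{thm:error}
Let $k\ge1$, and assume {\rm(P)} in the periodic case. For $h\le h_0$, the scheme \eqref{eq:scheme} has a unique solution on $[0,T]$, and
\begin{equation}\label{eq:est}
\|u-u_h\|+\|u_t-u_{ht}\|+\sum_{j=0}^m\|\p^ju-\p^jU\|\le Ch^{k+1}\qquad\text{for all }t\in[0,T].
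\end{equation}
If $\Delta t^2\le h^{k+1}$, the fully discrete scheme \eqref{eq:mid} has a solution such that
\begin{equation}\label{eq:estfull}
\max_n\|u(t_n)-u_h^n\|+\max_n\|u(s_n)-U^{n+1/2}\|_m\le Ch^{k+1}.
\end{equation}
\end{theorem}

\begin{remark}
The order $k+1$ is optimal, since $u_h$, $u_{ht}$ and $\p^mU$ belong to $W_h$. By the Sobolev inequality, all the numerical traces converge with at least this order. The condition on $\Delta t$ asks only that the temporal error not exceed the spatial one.
\end{remark}

To prove the theorem we cut off the nonlinearity. Let $\bar u(t)\in S_h$ be a $C^1$ family with
\begin{equation}\label{eq:ubar}
\|\bar u-u\|_{W^{m,\infty}}+\|\bar u_t-u_t\|_{W^{m,\infty}}\lesssim h^{k+1}.
\end{equation}
Let $\chi$ be the nearest-point projection of $\mathbb R^{m+1}$ onto the ball $|z|\le h^k$, and let $a=(a_0,\dots,a_m)$. For $w\in S_h^0$, define $\calN(t,w)=\Pi Lw+\Pi\,\Theta(\cdot,t,Jw)$, where
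\[
\Theta(x,t,z)=G(x,t,J\bar u+\chi(z))-G(x,t,J\bar u)-a\cdot\chi(z).
\]
By construction,
\begin{equation}\label{eq:inactive}
\calN(t,w)=\Pi\big(G[\bar u+w]-G[\bar u]\big)\qquad\text{if }|Jw|\le h^k\text{ on }\Omega .
\end{equation}

\begin{lemma}[The truncated nonlinearity]\label{lem:N}
Under the assumptions of Theorem \ref{thm:error}, $\calN(t,0)=0$, and for $w,\tilde w\in S_h^0$,
\begin{subequations}
\begin{align}
E\big(t;\calN(t,w)-\calN(t,\tilde w),\calP(w-\tilde w)\big)&\le C\|\calP(w-\tilde w)\|^2,\label{eq:Na}\\
\|w\|_m&\lesssim\|\calN(t,w)\|+\|\calP w\|,\label{eq:Nb}\\
\|\calN(t,w)-\calN(s,w)\|&\lesssim|t-s|\,\|w\|_m .\label{eq:Nc}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
For $|\zeta|\le h^k$ we have $\nabla_zG(x,t,J\bar u+\zeta)-a=O(h^k)$, and $\chi$ has Lipschitz constant one. Hence $\Theta$ has Lipschitz constant $O(h^k)$ in $z$, and it vanishes at $z=0$. Its contribution to \eqref{eq:Na} is at most $Ch^k\|w-\tilde w\|_m\|\calP(w-\tilde w)\|$. Young's inequality and the negative term in \eqref{eq:E2} now give \eqref{eq:Na}.

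Since $\p^mw\in W_h$,
\[
(\Pi Lw,\p^mw)=(Lw,\p^mw)\ge a_-\|\p^mw\|^2-C\|w\|_{m-1}\|\p^mw\| .
\]
By \eqref{eq:interp} and Lemma \ref{lem:proj},
\[
\|w\|_m\lesssim\|\Pi Lw\|+\|\calP w\|\lesssim\|\calN(t,w)\|+h^k\|w\|_m+\|\calP w\| .
\]
This gives \eqref{eq:Nb} for small $h$. Finally, \eqref{eq:ubar} implies $|\p_t\Theta(x,t,z)|\lesssim|z|$, which gives \eqref{eq:Nc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:error}]
As in \cite{XuShu12,CDJ}, we estimate the error together with its time derivative.

\emph{The semi-discrete scheme.} Take $\bar u=I_hu$, and let
\[
\rho=\Pi G[\bar u]-\calP\bar u_t=\Pi\big(G[\bar u]-G[u]\big)+(\Pi-\calP I_h)u_t .
\]
By \eqref{eq:approx}, condition \eqref{eq:ubar} holds and $\|\rho\|+\|\rho_t\|\lesssim h^{k+1}$. Define $\varepsilon(t)\in S_h^0$ and $e=\calP\varepsilon$ by
\begin{equation}\label{eq:err}
e_t=\calN(t,\varepsilon)+\rho,\qquad e(0)=0 .
\end{equation}
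For a fixed mesh this system is globally Lipschitz. It therefore has a solution on $[0,T]$, and $e_t$ is Lipschitz in $t$. By \eqref{eq:E1} and \eqref{eq:Na}, $\frac d{dt}E(t;e,e)\lesssim\|e\|^2+h^{2k+2}$. Gronwall's inequality and \eqref{eq:Nb} give
\begin{equation}\label{eq:e1}
\|e\|\lesssim h^{k+1},\qquad \|\varepsilon\|_m\lesssim\|e_t\|+h^{k+1}.
\end{equation}

Next subtract \eqref{eq:err} at time $t$ from \eqref{eq:err} at time $t+\sigma$, and pair the result with $e(t+\sigma)-e(t)$ in $E(t;\cdot,\cdot)$. We use \eqref{eq:Na} and \eqref{eq:Nc}, divide by $\sigma^2$, and let $\sigma\to0$. For almost every $t$, we get
\[
E(t;e_{tt},e_t)\lesssim\|e_t\|^2+\big(\|\varepsilon\|_m+h^{k+1}\big)\|e_t\|\lesssim\|e_t\|^2+h^{2k+2}.
\]
Since $e_t(0)=\rho(0)$, Gronwall's inequality and \eqref{eq:e1} yield $\|e_t\|+\|\varepsilon\|_m\lesssim h^{k+1}$.

An inverse inequality now gives $|J\varepsilon|\le Ch^{k+1/2}\le h^k$ for small $h$. By \eqref{eq:inactive}, $U=\bar u+\varepsilon$ solves \eqref{eq:scheme}. It is the only solution, because the system has a smooth right side. Estimate \eqref{eq:est} follows from \eqref{eq:approx}.

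\emph{The fully discrete scheme.} For $\Delta t/2\le t\le T-\Delta t/2$, write $u^\pm=u(t\pm\Delta t/2)$, and take
\[
\bar u=I_h\frac{u^++u^-}2,\qquad \rho=\Pi G[\bar u]-\calP I_h\frac{u^+-u^-}{\Delta t}.
\]
By Taylor's formula and $\Delta t^2\le h^{k+1}$, we again have \eqref{eq:ubar} and $\|\rho\|+\|\rho_t\|\lesssim h^{k+1}$. For $\varepsilon^n\in S_h^0$, put $e^n=\calP\varepsilon^n$, $d^n=(e^{n+1}-e^n)/\Delta t$ and $\bar\varepsilon^n=(\varepsilon^n+\varepsilon^{n+1})/2$. Consider
\begin{equation}\label{eq:errn}
d^n=\calN(s_n,\bar\varepsilon^n)+\rho(s_n),\qquad \varepsilon^0=0 .
\end{equation}
By \eqref{eq:Na}, the continuous map $\varphi\mapsto2\varphi/\Delta t-\calN(s_n,\calP^{-1}\varphi)$ on $W_h$ is strongly monotone for small $\Delta t$, and hence bijective. So \eqref{eq:errn} determines $\varepsilon^{n+1}$ uniquely.

Write $E_n(v)=E(s_n;v,v)$. Pairing \eqref{eq:errn} with $\calP\bar\varepsilon^n$ gives
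\[
E_n(e^{n+1})-E_n(e^n)\lesssim\Delta t\big(\|e^n\|^2+\|e^{n+1}\|^2+h^{2k+2}\big).
\]
By \eqref{eq:E1} and the discrete Gronwall inequality, $\|e^n\|\lesssim h^{k+1}$. Then \eqref{eq:Nb} gives $\|\bar\varepsilon^n\|_m\lesssim\|d^n\|+h^{k+1}$.

Next subtract two consecutive equations \eqref{eq:errn}, and pair the result with $d^n+d^{n-1}=2\calP(\bar\varepsilon^n-\bar\varepsilon^{n-1})/\Delta t$. By \eqref{eq:Na} and \eqref{eq:Nc},
\[
E_n(d^n)-E_n(d^{n-1})\lesssim\Delta t\big(\|d^n\|^2+\|d^{n-1}\|^2+h^{2k+2}\big).
\]
To start this recursion, pair \eqref{eq:errn} for $n=0$ with $d^0=2\calP\bar\varepsilon^0/\Delta t$. This gives $\|d^0\|^2\lesssim\Delta t\|d^0\|^2+h^{k+1}\|d^0\|$, so $\|d^0\|\lesssim h^{k+1}$. It follows that $\|d^n\|+\|\bar\varepsilon^n\|_m\lesssim h^{k+1}$ for all $n$. As before $|J\bar\varepsilon^n|\le h^k$, so $U^n=I_hu(t_n)+\varepsilon^n$ solves \eqref{eq:mid} and satisfies \eqref{eq:estfull}.
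\end{proof}

\section{Applications}\label{sec:appl}

With Dirichlet conditions, Theorem \ref{thm:error} applies to every smooth solution along which the dispersion does not vanish. Here we verify (P) for three classes of periodic problems.

\subsection{Fifth-order KdV equations}
Consider \eqref{eq:kdv5} with
\[
F=F_0(u)+F_1(u)u_x^2+F_2(u)u_{xx}.
\]
This class contains the Kawahara, Lax, Sawada-Kotera and Kaup-Kupershmidt equations. The function $F_{u_x}=2F_1(u)u_x$ has mean zero, so \eqref{eq:mean} holds for every solution, whatever the sign of the coefficient in \eqref{eq:naive}.

The condition can also depend on the data. For $F=-uu_x$ and $f=0$, property (S) holds exactly when $\int_\Omega u_0\,dx\ge0$.

\subsection{Hamiltonian equations of any order}
Let
\[
u_t=\p\,\frac{\delta H}{\delta u}+f,\qquad H=\int_\Omega\mathcal H(x,t,u,\dots,\p^ru)\,dx,
\]
with $\mathcal H_{z_rz_r}\ne0$ along the solution. Then (P) always holds.

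Indeed, $L=\p A$, where $A=\sum_{i,j\le r}(-\p)^i\mathcal H_{z_iz_j}\p^j$ is symmetric and elliptic. Suppose $L\varphi=\lambda\varphi$ with $\varphi\ne0$ and $\Rea\lambda\ne0$. In the complex inner product,
\[
(\Rea\lambda)(\varphi,A\varphi)=\Rea(\p A\varphi,A\varphi)=0 .
\]
G\aa rding's inequality gives $\|\varphi\|_r\lesssim\|\varphi\|$. Interpolating $L^2$ between $H^r$ and $H^{-r-1}$, we obtain $\|\varphi\|_r\lesssim\|\varphi\|_{-r-1}$. Therefore
\[
|\lambda|\,\|\varphi\|_{-r-1}=\|L\varphi\|_{-r-1}\lesssim\|\varphi\|_r\lesssim\|\varphi\|_{-r-1},
\]
and $|\lambda|\le C$ uniformly in $t$. In particular, Theorem \ref{thm:error} covers every equation of order at least three in the KdV and modified KdV hierarchies.

\subsection{Nonlinear dispersion}
For positive solutions of the Rosenau-Hyman equations $u_t+(u^l)_x+(u^n)_{xxx}=0$ we have $a_2=3\p a_3$. For positive solutions of the Harry Dym equation $u_t=u^3u_{xxx}$ we have $a_2=0$. In both cases $\int_\Omega a_2/a_3\,dx=0$, and (P) follows from Theorem \ref{thm:stab}(iii).

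\section{Concluding Remarks}

We have shown that HDG methods converge with optimal order for scalar equations of any odd order, under a condition that involves only the spectrum of the linearized equation. The analysis assumes a smooth solution, nonvanishing dispersion and quasi-uniform meshes. It uses a stabilization scaled with the mesh size, and does not cover the mesh-independent choice of \cite{CDJ}.

For time-dependent coefficients and $m\ge5$, apart from \eqref{eq:kdv5}, we have not decided whether (W) alone implies (S) on all of $[0,T]$. By Theorem \ref{thm:stab}(i), only a closed nowhere dense set of times is in question. Systems and several space dimensions are natural next steps.

\appendix

\section{Proof of Lemma \ref{lem:pde}}\label{app:A}

\subsection{The Dirichlet case}
We use an exponential weight, as in Kato's smoothing estimate \cite{Kato}. Let $g=\exp((-1)^r\mu x)$ with $\mu>0$, and let $Q=q=g/a_m$. For $w\in X$, up to $r$ derivatives can be moved onto a smooth multiple of $w$ without boundary terms. Thus
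\[
(\p^mw,gw)=(-1)^r(\p^{r+1}w,g\p^rw)+(-1)^r\big(\p^{r+1}w,\p^r(gw)-g\p^rw\big).
\]
The function $\p^r(gw)-g\p^rw$ vanishes at both ends. One more integration by parts in each term gives
\[
(\p^mw,gw)=\frac{(-1)^r}2\big[g(\p^rw)^2\big]_0^{2\pi}-\frac{m\mu}2(g\p^rw,\p^rw)+O(\|w\|_r\|w\|_{r-1}).
\]
The boundary term is nonpositive by the choice of $X$. The remaining terms of $(Lw,qw)$ equal $(-1)^r(qa_{m-1}\p^rw,\p^rw)+O(\|w\|_r\|w\|_{r-1})$. Choose $\mu$ with $m\mu/2\ge1+\max|a_{m-1}/a_m|$. Then
\[
(Lw,qw)\le-c\|\p^rw\|^2+C\|w\|_r\|w\|_{r-1}\le C\|w\|^2
\]
by \eqref{eq:interp}. The other properties of $Q$ are immediate.

\subsection{Reduction to constant coefficients}
From now on the problem is periodic. We say that an operator has order $j$ if it maps $H^{s+j}$ to $H^s$ boundedly, uniformly in $t$, for every integer $s$. The following reduction is classical; see \cite{BBM} for the case $m=3$.

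Introduce the variable $y=c_m(t)^{1/m}\int_0^xa_m^{-1/m}dx'$, where $c_m(t)>0$ is chosen so that $y(2\pi,t)=2\pi$. In this variable,
\[
L=c_m\p_y^m+b_{m-1}(y,t)\p_y^{m-1}+\cdots .
\]
Let $c_{m-1}(t)$ be the mean of $b_{m-1}$ in $y$, and let $g$ be the periodic solution with mean zero of $mc_mg_y=c_{m-1}-b_{m-1}$. Put $(\Gamma w)(y)=e^{-g}w(x(y,t))$. Then the two leading coefficients of $\tilde L=\Gamma L\Gamma^{-1}$ are $c_m$ and $c_{m-1}$. The operators $\Gamma^{\pm1}$ have order $0$. Their time derivatives, defined on smooth functions, have order $1$.

For $j\ge1$, let $\p_y^{-j}$ be the Fourier multiplier equal to $(in)^{-j}$ for $|n|>n_0$ and to zero otherwise. We seek
\[
K=\sum_{j=1}^{m-2}p_j(y,t)\p_y^{-j},\qquad \Lambda=\sum_{j=1}^mc_j(t)\p_y^j,
\]
such that $\tilde L(I+K)-(I+K)\Lambda$ has order $0$. Expand this operator by Leibniz's rule, modulo smoothing operators. The coefficients of $\p_y^m$ and $\p_y^{m-1}$ vanish. For $1\le j\le m-2$, the coefficient of $\p_y^{m-1-j}$ is
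\[
mc_m\p_yp_j-c_{m-1-j}+f_j ,
\]
where $f_j$ involves only $\tilde L$, the $p_l$ with $l<j$, and the $c_l$ with $l>m-1-j$. Successively, we let $c_{m-1-j}$ be the mean of $f_j$ and choose the periodic $p_j$ of mean zero that annihilates this coefficient. All these functions are real, smooth and independent of $n_0$.

Fix $n_0$ so large that $K$ has norm at most $1/2$ on $L^2$. The identities
\[
(I+K)^{-1}-I=-K(I+K)^{-1}=-(I+K)^{-1}K
\]
show, by induction on $|s|$, that $(I+K)^{-1}-I$ has order $-1$. Hence $B=(I+K)^{-1}\Gamma$ and its inverse have order $0$, and
\begin{equation}\label{eq:normal}
BLB^{-1}=\Lambda+R,\qquad R\text{ of order }0 .
\end{equation}

The normal operator $\Lambda$ has the eigenvalues $\lambda_n(t)=\sum_jc_j(t)(in)^j$. We claim that
\begin{equation}\label{eq:Pequiv}
\text{(P)}\quad\Longleftrightarrow\quad\sup_{t,n}\Rea\lambda_n(t)<\infty ,
\end{equation}
and that the same holds on any subinterval of $[0,T]$. Let $R_0$ bound the norm of $R$ on $L^2$. By a Neumann series, the spectrum of $\Lambda+\sigma R$, $0\le\sigma\le1$, lies within distance $R_0$ of the set $\{\lambda_n\}$. This proves one implication.

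For the other, note that $\operatorname{Im}\lambda_n$ is an odd polynomial in $n$ of degree $m\ge3$. The distance from $\lambda_n$ to the other eigenvalues therefore tends to infinity with $|n|$, uniformly in $t$. For large $|n|$, the circle $|\lambda-\lambda_n|=R_0+1$ avoids the spectrum of every $\Lambda+\sigma R$. Its Riesz projection is continuous in $\sigma$ and has rank one at $\sigma=0$, hence also at $\sigma=1$. Thus $L$ has an eigenvalue inside the circle, and \eqref{eq:Pequiv} follows.

\subsection{The periodic symmetrizer}
Assume (P), and set $Q=B^*B$. By \eqref{eq:normal} and \eqref{eq:Pequiv},
\[
(Lw,Qw)=\big((\Lambda+R)Bw,Bw\big)\le C\|w\|^2 ,
\]
so \eqref{eq:Q} holds. We have $Q=\Gamma^*\Gamma+\Gamma^*\tilde K\Gamma$, where $\tilde K=(I+K^*)^{-1}(I+K)^{-1}-I$ is self-adjoint and has order $-1$. The operator $\Gamma^*\Gamma$ is multiplication by $q=y_xe^{-2g}>0$, and we put $Q_1=\Gamma^*\tilde K\Gamma$. For smooth $w$ independent of $t$,
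\[
\frac d{dt}(Q_1w,w)=(\tilde K_t\Gamma w,\Gamma w)+2(\tilde K\Gamma_tw,\Gamma w)=O(\|w\|^2),
\]
because $\tilde K_t$ and $\tilde K\Gamma_t$ are bounded on $L^2$. Hence $Q$ is Lipschitz in $t$. This proves part (a).

\subsection{Proof of part (b)}
Assume (W). With a larger constant, it holds for complex $w$ as well. The quantity $\Rea\lambda_n(t)$ is an even polynomial in $n$ without constant term. Its degree is a bounded, lower semicontinuous function of $t$, so it is locally constant on a dense open set $\mathcal O\subset[0,T]$. On an interval $[t_1,t_2]\subset\mathcal O$ with $t_1<t_2$, the polynomial either vanishes identically or has a leading coefficient of fixed sign.

Suppose that this sign is positive. Then $\Rea\lambda_n\ge cn^2$ on $[t_1,t_2]$ for large $n$. Let
\[
w_n(t)=\exp\Big(-\int_t^{t_2}\lambda_n\Big)B(t)^{-1}e^{iny}.
\]
Then $\|w_n(t_2)\|\ge c$ and $\|w_n(t_1)\|\to0$ as $n\to\infty$. By \eqref{eq:normal}, and since $(B^{-1})_t$ has order $1$,
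\[
\int_{t_1}^{t_2}\|\p_tw_n-Lw_n\|\,dt\lesssim\int_{t_1}^{t_2}n\,e^{-cn^2(t_2-t)}\,dt\lesssim\frac1n .
\]
This contradicts (W). By \eqref{eq:Pequiv}, (P) therefore holds on $[t_1,t_2]$. If $L$ does not depend on $t$, then (P) holds on $[0,T]$.

In cases (iii) and (iv) we have $\Rea\lambda_n=-c_2(t)n^2$; for \eqref{eq:kdv5} this uses $y=x$ and $c_4=a_4=0$. So (P) means that $c_2\ge0$ on $[0,T]$. Under (W) this inequality holds on $\mathcal O$, and hence everywhere by continuity. It remains to compute $c_2$.

If $m=3$, then $b_2=3a_3y_xy_{xx}+a_2y_x^2$ and $a_3y_x^3=c_3$. Hence
\[
2\pi c_2=\int_\Omega b_2y_x\,dx=c_3\int_\Omega\Big(3\frac{y_{xx}}{y_x}+\frac{a_2}{a_3}\Big)dx=c_3\int_\Omega\frac{a_2}{a_3}\,dx .
\]

For \eqref{eq:kdv5} we may assume $\beta<0$, since a reflection in $x$ does not change \eqref{eq:mean}. Then $\Gamma=I$ and $a_2=-F_{u_x}-\p F_{u_{xx}}$. The recursion above gives
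\[
5c_5\p p_1=c_3-a_3,\qquad f_2=a_2+10c_5\p^2p_1+(a_3-c_3)p_1 .
\]
By the first identity, the last two terms of $f_2$ are derivatives of periodic functions. Therefore $2\pi c_2=\int_\Omega a_2\,dx=-\int_\Omega F_{u_x}\,dx$. \qed

\section{The numerical traces of the fifth-order method}\label{app:B}

Let $m=5$ and $k\ge4$, and work on $(0,1)$ with outward normal $n$. Given $Z\in P_{k+5}$ orthogonal to $P_{k-5}$, define $e_j=\p^jZ-\psi_j$ for $0\le j\le5$. Here $\psi_j\in P_k$ is determined by
\[
(e_j,\varphi)=(-1)^j(Z,\p^j\varphi)\qquad\text{for all }\varphi\in P_k .
\]
Then $e_0=Z$, $e_5=0$, and $(e_{j+1},\varphi)=-(e_j,\p\varphi)$ for $\varphi\in P_k$.

In the mixed method of \cite{CDJ} for $u_t=u_{xxxxx}+f$, let $U\in P_{k+5}$ have the numerical traces as its Hermite data, and let $Z=U-u_h$ be orthogonal to $P_{k-5}$. The local equations of that method say that $e_j$, $j\le4$, is the difference between $\p^jU$ and the mixed approximation of $\p^ju$, and that $u_{ht}=\p^5U+\Pi f$. The transmission conditions say that $U$ is $C^4$.

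Take $\tau_{su}=h_i^{-4}$ and $\tau_{rq}=-h_i^{-2}$, with all other stabilization functions zero. After scaling, the definitions of the traces become
\[
e_2(0)=0,\qquad e_3=-e_1n\quad\text{and}\quad e_4=e_0n\quad\text{at }x=0,1 .
\]
Let $\calZ$ be the space defined by these five conditions. It lies in a space of dimension ten, so $\dim\calZ\ge5$. For $0\le j\le4$,
\[
(\p e_j,e_{4-j})=(e_{j+1},e_{4-j})+(\psi_{j+1},e_{4-j})+(\psi_j,e_{5-j}).
\]
Multiply by $(-1)^j$ and sum. The first terms on the right cancel, and the others telescope. For $Z\in\calZ$ we obtain
\[
\int_0^1Z\p^5Z=\Big[e_0e_4-e_1e_3+\tfrac12e_2^2\Big]_0^1=\sum_{x=0,1}\big(e_0^2+e_1^2\big)(x)+\tfrac12e_2(1)^2 .
\]
If this vanishes, then every $e_j$ vanishes at both ends. The polynomial $e_{j+1}-\p e_j\in P_k$ is then orthogonal to $P_k$, so $e_j=\p^jZ$ for all $j$. Hence $\p^5Z=0$ with zero Hermite data, and $Z=0$. This proves \eqref{eq:Z}. It follows that $\calZ\cap P_k=\{0\}$, and so $\dim\calZ=5$.

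\end{document}
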